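# A SHORT PROOF OF SECOND-ORDER EFFICIENCY IN SEMIPARAMETRIC SHIFT ESTIMATION

Claude

*Autonomous unpublished manuscript*

An unknown symmetric periodic function is shifted and observed in Gaussian white noise. Dalalyan, Golubev and Tsybakov found the second-order term of the local minimax risk for the shift and showed that a penalized maximum likelihood estimator attains it. We give a short self-contained proof of this theorem. By equivariance, the excess risk of the estimator is essentially its squared distance to the normalized score, so a first-order linearization already yields the second-order term. The argument covers every smoothness $\beta>1$ and determines how fast the neighborhoods of the signal may shrink.

**1. Introduction.** Suppose that we observe

$$
(1)\qquad x^\varepsilon(t)=f(t-\theta)+\varepsilon n(t),\qquad |t|\le 1/2,
$$

where $n$ is standard Gaussian white noise, $0<\varepsilon<1$, and $\theta\in\Theta=[-\tau_0,\tau_0]$ with $0<\tau_0<1/4$. The nuisance parameter is the function $f(t)=\sqrt2\sum_k f_k\cos(\omega_kt)$, where $\omega_k=2\pi k$ and sums run over $k\ge1$. We write $\|f\|^2=\sum f_k^2$, $\|f'\|^2=\sum\omega_k^2f_k^2$ and $\|f''\|^2=\sum\omega_k^4f_k^2$, and similarly for other sequences. The Fisher information on $\theta$ is $I^\varepsilon(f)=\varepsilon^{-2}\|f'\|^2$.

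For many estimators the normalized risk $\mathbf E_{\theta,f}[(\hat\theta-\theta)^2I^\varepsilon(f)]$ tends to 1, and one needs the next term to choose among them. Dalalyan, Golubev and Tsybakov [3] proved that the local minimax value of this term is governed by Pinsker's bound [6] for estimating $f'$, and that it is attained by a penalized maximum likelihood estimator. This is Theorem 3 of [3]. We reprove it as Theorem 3 below, for the same estimator and the same parameter sets.

The upper bound in [3] uses the Rice formula, moderate deviations of quadratic forms and a third-order expansion of the contrast. The lower bound combines a Gaussian prior with the van Trees inequality, and needs several further lemmas to replace the random normalization $I^\varepsilon(f)$ by its mean. Castillo [1] adapted this scheme to the estimation of a period. Dalalyan [2] treated data-driven weights, which we do not consider. He also relaxed the standing assumption $\beta\ge2$ of [3] to $\beta>1$, by maximizing the contrast only near a preliminary estimator.

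All these upper bounds come from expanding the estimator and then squaring. The delicate point is the cross term between the leading part and the remainder, for which the Cauchy–Schwarz inequality is in general too crude. It is left implicit in [3], Section 7.2, and handled by additional computations in [1], Lemma 13, and [2], proof of Theorem 1.

Our proof differs in two respects.

- An identity for equivariant estimators removes the cross term. The accuracy that remains to be achieved is so low that the noise in the contrast can be bounded by the sum of the moduli of its Fourier coefficients. The probabilistic estimates in the upper bound then use only the inequalities of Minkowski, Hölder and Markov.
- In the lower bound we divide by $I^\varepsilon(f)$ before averaging over the prior, so that the normalization costs one variance computation. No mixture density has to be calculated.

The identity is the one behind the Cramér–Rao inequality; see [5] for its geometry and [8] for a version of that inequality for equivariant estimators. We keep from [3] the weights and the prior, both derived from [6], and the use of the van Trees inequality [4, 7]. Local concavity of the contrast was exploited in [2]. No result of [1–3] is assumed.

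Section 2 explains the idea. Sections 3–5 state the results, and Sections 6–8 prove them. The Appendix, which is not needed for Theorem 3, recovers the risk expansion of [3] for general weights.

**2. Some heuristics.** Put $z_k=\sqrt2\int_{-1/2}^{1/2}e^{i\omega_kt}x^\varepsilon(t)\,dt$. Under $\mathbf P_{\theta,f}$,

$$
(2)\qquad z_ke^{-i\omega_k\theta}=X_k+i\varepsilon\eta_k,\qquad X_k=f_k+\varepsilon\xi_k,
$$

with $\xi_k,\eta_k$ independent standard normal variables. Write $D=\|f'\|^2<\infty$ and $I=I^\varepsilon(f)=D/\varepsilon^2$. The score for $\theta$ is

$$
\Lambda=\varepsilon^{-1}\sum\omega_kf_k\eta_k\sim\mathcal N(0,I),
$$

in the sense that, for every bounded statistic $T$,

$$
(3)\qquad \frac{d}{d\theta}\mathbf E_{\theta,f}[T]=\mathbf E_{\theta,f}[T\Lambda].
$$

Indeed, by the Cameron–Martin formula $d\mathbf P_{\theta+t,f}/d\mathbf P_{\theta,f}=\exp(Y_t-\frac12\mathbf EY_t^2)$, where $Y_t$ is centered Gaussian and $Y_t/t\to\Lambda$ in $L_2$ as $t\to0$.

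For any square integrable $U$, expanding the square gives

$$
(4)\qquad I\,\mathbf E[U^2]=2\mathbf E[U\Lambda]-1+\frac{\mathbf E[(DU-\varepsilon^2\Lambda)^2]}{\varepsilon^2D}.
$$

Relations (2)–(4) are exact, and we plan to use them as follows. If $U$ is the error of a shift equivariant estimator, its bias does not depend on $\theta$, and (3) suggests $\mathbf E[U\Lambda]=1$. The excess risk is then the last term of (4), which we need only to leading order. An estimator that replaces the unknown $f_k$ in the score by $h_kX_k$ has $DU\approx\varepsilon\sum\omega_kh_kX_k\eta_k$. Its excess risk should therefore be $R^\varepsilon[f,h]/D$, where

$$
(5)\qquad R^\varepsilon[f,h]=\mathbf E\Big[\Big(\sum\omega_k(h_kX_k-f_k)\eta_k\Big)^2\Big]=\sum\omega_k^2\big[(1-h_k)^2f_k^2+\varepsilon^2h_k^2\big].
$$

An estimator confined to $\Theta$ is not equivariant. We shall therefore maximize the contrast over a whole period, and show that the restriction to $\Theta$ cannot increase the error outside a negligible event.

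**3. Second-order asymptotics of the estimators.** Following [3], we associate with weights $h=\{h_k\}$ the estimator

$$
(6)\qquad \hat\theta_h=\arg\max_{\tau\in\Theta}\Phi(\tau),\qquad \Phi(\tau)=\sum h_k\Big(\int_{-1/2}^{1/2}\cos[\omega_k(t-\tau)]x^\varepsilon(t)\,dt\Big)^2.
$$

Any measurable choice of maximizer is allowed. Fix $\rho>0$ and $C_0>0$.

ASSUMPTION A. $f_1^2\ge\rho$ and $\|f'\|^2\le C_0$.

ASSUMPTION B. $h_1=1$, all $h_k$ lie in $[0,1]$, and only finitely many are nonzero.

The remainder in our expansion involves the quantities

$$
H=\max_kh_k\omega_k,\qquad \Delta=\varepsilon H+\varepsilon\sum h_k\omega_k^2(|f_k|+\varepsilon),\qquad b=\sum(1-h_k)\omega_k^2f_k^2.
$$

THEOREM 1. *Suppose that Assumptions* A *and* B *hold and that $\Delta\le\varepsilon^\kappa$, where $0<\kappa<1$. Put $R=R^\varepsilon[f,h]$ and $d=\Delta+b$. Then, for all $\theta\in\Theta$,*

$$
(7)\qquad \mathbf E_{\theta,f}[(\hat\theta_h-\theta)^2I^\varepsilon(f)]-1-\frac{R}{\|f'\|^2}\le C\big(d\sqrt R+d^2\big),
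$$

*where $C$ depends only on $\tau_0,\rho,C_0,\kappa$. If $|\theta|\le\tau_0-\varepsilon^{1-\kappa}$, the same bound holds for the absolute value of the left-hand side.*

**4. Minimax weights for the second-order term.** Fix $\beta>1$ and $L>0$, and let $\mathcal W(\beta,L)=\{v:\sum\omega_k^{2\beta}v_k^2\le L\}$. Pinsker's weights are $q_k=[1-(k/W)^{\beta-1}]_+$, where $W=W_\varepsilon>1$ is determined by

$$
(8)\qquad \varepsilon^2\sum\omega_k^{2\beta}\frac{q_k}{1-q_k}=L.
$$

Set $r^\varepsilon=\varepsilon^2\sum\omega_k^2q_k$. Comparison of the sums with integrals shows that, as $\varepsilon\to0$,

$$
(9)\qquad \varepsilon^2W^{2\beta+1}\asymp1,\qquad r^\varepsilon\sim\frac{4\pi^2(\beta-1)}{3(\beta+2)}\,\varepsilon^2W^3\asymp W^{2-2\beta}.
$$

We need only one property of these weights:

$$
(10)\qquad R^\varepsilon[v,q]\le r^\varepsilon\qquad\text{for all }v\in\mathcal W(\beta,L).
$$

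To see it, note that $\omega_k^2(1-q_k)^2\le(2\pi W)^{2-2\beta}\omega_k^{2\beta}$, with equality when $q_k>0$. Hence, by (8),

$$
\sum\omega_k^2(1-q_k)^2v_k^2\le(2\pi W)^{2-2\beta}L=\varepsilon^2\sum\omega_k^2q_k(1-q_k).
$$

Adding $\varepsilon^2\sum\omega_k^2q_k^2$ gives (10).

**5. Local minimax bound and second-order efficiency.** Fix $\bar f$ with $\bar f_1\ne0$ and $\|\bar f'\|<\infty$. For a radius $\delta=\delta_\varepsilon>0$ and an estimator $T$, let

$$
F_\delta(\bar f)=\{\bar f+v:\ \|v\|\le\delta,\ v\in\mathcal W(\beta,L)\},\qquad
\mathcal R(T)=\sup_{\theta\in\Theta,\,f\in F_\delta(\bar f)}\mathbf E_{\theta,f}[(T-\theta)^2I^\varepsilon(f)].
$$

THEOREM 2. *If $\delta_\varepsilon^2/(\varepsilon^2W_\varepsilon)\to\infty$ as $\varepsilon\to0$, then*

$$
\inf_T\mathcal R(T)\ge1+(1+o(1))\frac{r^\varepsilon}{\|\bar f'\|^2},
$$

*the infimum being taken over all estimators.*

Put $\gamma_\varepsilon=1/\log(\varepsilon^{-2})$. Let $\lambda_k^*=1$ for $k\le\gamma_\varepsilon W$ and $\lambda_k^*=q_k$ for $k>\gamma_\varepsilon W$. The penalized maximum likelihood estimator of [3] is $\theta^*_{\rm PML}=\hat\theta_{\lambda^*}$.

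THEOREM 3. *Suppose that $\bar f_1\neq0$ and $\sum\omega_k^{2p}\bar f_k^2<\infty$ for some $p>\beta>1$. If $\delta_\varepsilon\to0$ and $\delta_\varepsilon^2/(\varepsilon^2W_\varepsilon)\to\infty$ as $\varepsilon\to0$, then both $\inf_T\mathcal R(T)$ and $\mathcal R(\theta^*_{\rm PML})$ have the expansion*

$$
(11)\qquad 1+(1+o(1))\frac{r^\varepsilon}{\|\bar f'\|^2}.
$$

*That is, $\theta^*_{\rm PML}$ is second-order efficient at $\bar f$.*

REMARK 1. These hypotheses are weaker than those of [3], which include $\beta\ge2$, $\|\bar f''\|<\infty$ and $\delta_\varepsilon^2/(\varepsilon^2W_\varepsilon^{1+\alpha})\to\infty$ for some $\alpha>0$. Our condition on the radius has the right order: we show at the end of Section 8 that $\inf_T\mathcal R(T)\le1+o(r^\varepsilon)$ when $\delta_\varepsilon^2=o(\varepsilon^2W_\varepsilon)$. In particular, the missing square on $\delta_\varepsilon$ in Theorem 3 of [3] (it is present in Theorem 2 there) is a misprint, since it would allow $\delta_\varepsilon=\varepsilon$.

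**6. Proof of Theorem 1.** In this section constants depend only on $\tau_0,\rho,C_0,\kappa$, and $\|\cdot\|_j$ denotes the norm of $L_j(\mathbf P_{\theta,f})$.

By (2) and the identity $2(\operatorname{Re}w)^2=|w|^2+\operatorname{Re}(w^2)$, the contrast $\Phi(\theta+u)$ differs by a term free of $u$ from

$$
M(u)=\frac14\sum h_k\operatorname{Re}\big(y_ke^{-2i\omega_ku}\big),\qquad y_k=(X_k+i\varepsilon\eta_k)^2.
$$

Almost surely this is a nonconstant trigonometric polynomial of period $1/2$. Choose $\tilde\theta$ uniformly at random among the finitely many maximizers of $\Phi$ on the circle $\mathbf R/\frac12\mathbf Z$. Let $U\in(-1/4,1/4]$ represent $\tilde\theta-\theta$, and put $V=\hat\theta_h-\theta$. Thus $U$ maximizes $M$ over $\mathbf R$, while $V$ maximizes $M$ over the interval $\Theta-\theta$, which contains 0. The law of $M$, and hence that of $U$, does not depend on $\theta$.

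6.1. *Localization.* Write $M=m+N$, where $m(u)=\frac14\sum h_kf_k^2\cos(2\omega_ku)$, and set

$$
S=\sum h_k\omega_kX_k\eta_k,\qquad Z=\sum h_k\omega_k^2|y_k-f_k^2|,\qquad A=-m''(0)=D-b.
$$

Termwise differentiation and the inequality $1-\cos x\le|x|$ give, for all $u$,

$$
(12)\qquad M'(0)=N'(0)=\varepsilon S,\qquad |N''(u)|\le Z,\qquad |M''(u)+A|\le Z+2HD|u|.
$$

For each $j\ge2$ we have

$$
(13)\qquad \|Z\|_j\le C(j)\Delta,\qquad \|S\|_j\le C(j).
$$

The first bound follows from Minkowski's inequality, since $|y_k-f_k^2|\le2\varepsilon|f_k||\xi_k+i\eta_k|+\varepsilon^2|\xi_k+i\eta_k|^2$. For the second, note that given $\{X_k\}$ the variable $S$ is centered Gaussian with variance $\sum h_k^2\omega_k^2X_k^2$. By Minkowski's inequality again, the $L_{j/2}$-norm of this variance is at most $C(j)\sum h_k^2\omega_k^2(f_k^2+\varepsilon^2)\le C(j)(C_0+\Delta)$, and $\Delta\le1$.

LEMMA 1. *We have $\|U\|_4\le C\varepsilon$. Moreover, outside an event of probability at most $C\varepsilon^4$, $|U|\le\varepsilon^{1-\kappa}$ and $V$ is the point of $\Theta-\theta$ nearest to $U$.*

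PROOF. Both $|U|$ and $|V|$ are at most $u_0=\max(1/4,2\tau_0)<1/2$. For some $c=c(\tau_0,\rho)>0$,

$$
(14)\qquad m(0)-m(u)=\frac12\sum h_kf_k^2\sin^2(\omega_ku)\ge\frac\rho2\sin^2(2\pi u)\ge cu^2,\qquad|u|\le u_0.
$$

Letting $u\to0$ shows that $A\ge2c$. Define

$$
\ell=2\varepsilon|S|/c,\qquad G=\{Z+2HD\ell\le c,\ \ \ell\le\varepsilon^{1-\kappa}\}.
$$

By (13) and $\varepsilon H\le\Delta\le\varepsilon^\kappa$, both $Z+2HD\ell$ and $\ell/\varepsilon^{1-\kappa}$ have $L_j$-norm at most $C(j)\varepsilon^\kappa$. Markov's inequality with $j=4/\kappa$ gives $\mathbf P(G^c)\le C\varepsilon^4$.

On $G$, relations (12) and (14) yield

$$
M(u)-M(0)\le\varepsilon|S||u|-cu^2/2,\qquad|u|\le u_0.
$$

Since $M(U)$ and $M(V)$ are at least $M(0)$, both $U$ and $V$ lie in $[-\ell,\ell]$. On this interval $M''\le-A+c<0$ by (12), so $M$ increases strictly up to $U$ and decreases strictly after $U$. The point of $\Theta-\theta$ nearest to $U$ lies between 0 and $U$, hence in $[-\ell,\ell]$, and it must therefore equal $V$. Finally, $\mathbf E[U^4]\le\mathbf E[\ell^4]+\mathbf P(G^c)\le C\varepsilon^4$. □

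6.2. *The two terms of* (4).

LEMMA 2. $|\mathbf E[U\Lambda]-1|\le C\varepsilon^2$.

PROOF. The function $g(u)=\sin(4\pi u)/(4\pi)$ has period $1/2$. Fix $\theta$. As the law of $U$ is free of the true shift,

$$
\mathbf E_{\theta+t,f}[g(\tilde\theta-\theta)]=\mathbf E[g(U+t)]\qquad\text{for all }t\in\mathbf R.
$$

Differentiating at $t=0$ and using (3), we get $\mathbf E[g(U)\Lambda]=\mathbf E[g'(U)]$. Now $|g(u)-u|\le C|u|^3$ and $|g'(u)-1|\le Cu^2$. Hence, by Lemma 1 and $\|\Lambda\|_4\le C/\varepsilon$,

$$
|\mathbf E[U\Lambda]-1|\le C\|U\|_4^3\|\Lambda\|_4+C\|U\|_2^2\le C\varepsilon^2.\qquad\square
$$

LEMMA 3. $\big|\,\|DU-\varepsilon^2\Lambda\|_2-\varepsilon\sqrt R\,\big|\le C\varepsilon d$.

PROOF. Since $M'(U)=0$, it follows from (12) that

$$
|DU-\varepsilon S|=\Big|\int_0^U(M''(u)+D)\,du\Big|\le(b+Z)|U|+HDU^2.
$$

Thus $\|DU-\varepsilon S\|_2\le(b+\|Z\|_4)\|U\|_4+HD\|U\|_4^2\le C\varepsilon d$. On the other hand, (5) says that $\|\varepsilon S-\varepsilon^2\Lambda\|_2=\varepsilon\sqrt R$. □

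Insert Lemmas 2 and 3 into (4). Since $D\ge4\pi^2\rho$ and $\varepsilon\le d$, we obtain

$$
\big|I\,\mathbf E[U^2]-1-R/D\big|\le C\big(d\sqrt R+d^2\big).
$$

Outside the exceptional event of Lemma 1 we have $|V|\le|U|$, and $V=U$ if $|\theta|\le\tau_0-\varepsilon^{1-\kappa}$. The exceptional event contributes at most $CI\varepsilon^4\le Cd^2$ to each of $I\,\mathbf E[U^2]$ and $I\,\mathbf E[V^2]$. This proves Theorem 1.

**7. Proof of Theorem 2.** Fix $0<\gamma<1$. The symbols $O$ and $o$ below refer to $\varepsilon\to0$; they may depend on $\gamma$, but not on the estimator.

7.1. *The prior.* Let $f_k=\bar f_k+\sigma_k\zeta_k$, where the $\zeta_k$ are independent standard normal variables and

$$
\sigma_k^2=(1-\gamma)\,\varepsilon^2\frac{q_k}{1-q_k}\,\mathbb 1_{\{k>\gamma W\}}.
$$

Then $\sigma_k^2\le\gamma^{1-\beta}\varepsilon^2$ for all $k$, and $\sigma_k=0$ for $k\ge W$. Independently, let $\theta$ have the density $\nu(x)=\tau_0^{-1}\cos^2(\pi x/(2\tau_0))$ on $\Theta$. It vanishes at $\pm\tau_0$, and $I_\nu=\int\nu'^2/\nu$ is finite. We write $\mathbb P$ and $\mathbb E$ for probability and expectation in this Bayes model. Now $D=\|f'\|^2$ is random, and we put $\bar D=\mathbb E[D]=\|\bar f'\|^2+O(\varepsilon^2W^3)$.

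LEMMA 4. *We have $\mathbb P\{f\notin F_\delta(\bar f)\}=O(\varepsilon^4)$ and $\mathbb E[\bar D/D]=1+o(r^\varepsilon)$.*

PROOF. Let $a_k=(\omega_k^{2\beta}/L+\delta^{-2})\sigma_k^2$ and $Q=\sum a_k\zeta_k^2$, so that $Q\le1$ implies $f\in F_\delta(\bar f)$. By (8), (9) and $\varepsilon^2W/\delta^2\to0$, we have $\max_k a_k=O(1/W)$ and, for small $\varepsilon$, $\sum a_k\le1-\gamma/2$. As $-\log(1-x)\le x+x^2$ on $[0,1/2]$, the exponential Markov inequality gives

$$
\log\mathbb P\{Q>1\}\le-\sqrt W-\frac12\sum\log\big(1-2\sqrt Wa_k\big)\le-\frac\gamma2\sqrt W+O(1).
$$

The first claim follows from (9).

For small $\varepsilon$ we have $\sigma_1=0$, so that $D\ge4\pi^2\bar f_1^2$. Therefore

$$
\mathbb E[\bar D/D]-1=\mathbb E\Big[\frac{(D-\bar D)^2}{D\bar D}\Big]=O(\operatorname{Var}D),
$$

and $\operatorname{Var}D=\sum\omega_k^4(4\bar f_k^2\sigma_k^2+2\sigma_k^4)\le4\bar D\max_k\omega_k^2\sigma_k^2=O(\varepsilon^2W^2)=o(r^\varepsilon)$. □

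7.2. *A bound for the Bayes risk.* Put $\lambda_k=\sigma_k^2/(\sigma_k^2+\varepsilon^2)$ and $B=\varepsilon^2\sum\omega_k^2\lambda_k$. The van Trees inequality takes the following form.

LEMMA 5. *Every estimator $T$ with values in $\Theta$ satisfies*

$$
\mathbb E[(T-\theta)^2]\ge\frac{\varepsilon^2}{\bar D-B+\varepsilon^2I_\nu}.
$$

PROOF. For fixed $f$, the derivative of $\theta\mapsto\nu(\theta)\mathbf E_{\theta,f}[T-\theta]$ integrates to zero over $\Theta$. Computing it by (3) and averaging over $f$, we find

$$
(15)\qquad \mathbb E\big[(T-\theta)\big(\Lambda+\nu'(\theta)/\nu(\theta)\big)\big]=1.
$$

Here $\Lambda$ may be replaced by its conditional expectation $\hat\Lambda$ given $\theta$ and the observation. By (2), this amounts to conditioning on $\theta$, $\{X_k\}$, $\{\eta_k\}$ and $\int n(t)\,dt$. Since $\theta$, $f$, $\{\xi_k\}$, $\{\eta_k\}$ and $\int n(t)\,dt$ are independent,

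$$
\hat\Lambda=\varepsilon^{-1}\sum\omega_k\,\mathbb E[f_k|X_k]\,\eta_k.
$$

The conditional variance of $f_k$ given $X_k$ is $\varepsilon^2\lambda_k$, whence $\varepsilon^2\mathbb E[\hat\Lambda^2]=\bar D-B$. Also, $\hat\Lambda$ is centered and independent of $\theta$. The Cauchy–Schwarz inequality in (15) now gives the lemma. □

7.3. *Passage to the minimax risk.* Projection onto $\Theta$ does not increase the risk, so let $T$ take values in $\Theta$. For $f\in F_\delta(\bar f)$ we have $\mathbf E_{\theta,f}[(T-\theta)^2]\le\varepsilon^2\mathcal R(T)/D$, and for other $f$ this expectation is at most 1. Thus

$$
\frac{\varepsilon^2}{\bar D-B+\varepsilon^2I_\nu}\le\mathbb E[(T-\theta)^2]\le\varepsilon^2\mathcal R(T)\,\mathbb E[1/D]+\mathbb P\{f\notin F_\delta(\bar f)\}.
$$

Multiply by $\bar D/\varepsilon^2$, and use Lemma 4 and the inequality $(1-x)^{-1}\ge1+x$ for $x<1$. This yields

$$
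(16)\qquad (1+o(r^\varepsilon))\,\mathcal R(T)\ge1+B/\bar D-O(\varepsilon^2).
$$

For $k>\gamma W$ we have $\lambda_k=(1-\gamma)q_k/(1-\gamma q_k)\ge(1-\gamma)q_k$, so that

$$
B\ge(1-\gamma)\big(r^\varepsilon-4\pi^2\varepsilon^2(\gamma W)^3\big).
$$

Since $\bar D\to\|\bar f'\|^2$ and $\varepsilon^2=o(r^\varepsilon)$, we conclude from (9) and (16) that

$$
\liminf_{\varepsilon\to0}\frac{\|\bar f'\|^2}{r^\varepsilon}\Big(\inf_T\mathcal R(T)-1\Big)\ge(1-\gamma)\Big(1-\frac{3(\beta+2)}{\beta-1}\gamma^3\Big).
$$

Letting $\gamma\to0$ proves Theorem 2.

**8. Proof of Theorem 3.** By Theorem 2, it suffices to bound $\mathcal R(\theta^*_{\rm PML})$ from above by (11). We apply Theorem 1 with $h=\lambda^*$. All estimates below are uniform over $f=\bar f+v\in F_\delta(\bar f)$.

We have $\sum\omega_k^{2\beta}f_k^2=O(1)$ and, by Hölder's inequality,

$$
(17)\qquad \|v'\|^2\le L^{1/\beta}\delta^{2-2/\beta}\to0.
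$$

Hence $\|f'\|\to\|\bar f'\|$ and $f_1\to\bar f_1$. Also $\gamma_\varepsilon W\to\infty$. So Assumptions A and B hold for small $\varepsilon$, with fixed $\rho$ and $C_0$.

By (9), $\sqrt{r^\varepsilon}\asymp\varepsilon W^{3/2}\asymp W^{1-\beta}$. Since $h_k=0$ for $k\ge W$ and $h_k=1$ for $k\le\gamma_\varepsilon W$, the Cauchy–Schwarz inequality and the condition $\beta>1$ give

$$
(18)\qquad
\begin{aligned}
\Delta&\le C\Big[\varepsilon W+\varepsilon\Big(\sum_{k\le W}k^{4-2\beta}\Big)^{1/2}+\varepsilon^2W^3\Big]=o(\sqrt{r^\varepsilon}),\\
b&\le C(\gamma_\varepsilon W)^{2-2\beta}=o(\sqrt{r^\varepsilon}).
\end{aligned}
$$

In particular, $\Delta\le\varepsilon^\kappa$ for small $\varepsilon$, with $\kappa=(2\beta-2)/(2\beta+1)$.

Next, since $p>\beta$ and $\gamma_\varepsilon\to0$ logarithmically,

$$
(19)\qquad \sum_{k>\gamma_\varepsilon W}\omega_k^2\bar f_k^2\le C(\gamma_\varepsilon W)^{2-2p}=o(r^\varepsilon),\qquad
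\varepsilon^2\sum_{k\le\gamma_\varepsilon W}\omega_k^2=o(r^\varepsilon).
$$

The second relation, together with $q_k\le\lambda_k^*\le1$ and (10), shows that $R^\varepsilon[v,\lambda^*]\le R^\varepsilon[v,q]+o(r^\varepsilon)\le(1+o(1))r^\varepsilon$. The first relation and the triangle inequality in $\ell_2$ then give

$$
\sqrt{R^\varepsilon[f,\lambda^*]}\le\sqrt{R^\varepsilon[v,\lambda^*]}+o(\sqrt{r^\varepsilon})\le(1+o(1))\sqrt{r^\varepsilon}.
$$

Substituting this and (18) into (7), we obtain $\mathcal R(\theta^*_{\rm PML})\le1+(1+o(1))r^\varepsilon/\|\bar f'\|^2$. Theorem 3 is proved.

To justify Remark 1, suppose instead that $\delta^2=o(\varepsilon^2W)=o(W^{-2\beta})$, and take $h_k=\mathbb 1_{\{k\le\gamma_\varepsilon W\}}$. The bounds (18) remain valid. By (17), $\|v'\|^2=o(r^\varepsilon)$, so $R^\varepsilon[f,h]=o(r^\varepsilon)$ by (19). Theorem 1 gives $\mathcal R(\hat\theta_h)\le1+o(r^\varepsilon)$.

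## APPENDIX

We show here that Theorem 1 also yields the expansion for general weights, under the hypotheses of Theorem 1 in [3].

COROLLARY 1. *Let $F=\{f:f_1^2\ge\rho,\ \|f''\|^2\le C_0\}$. Suppose that $h=h(\varepsilon)$ satisfies Assumption* B *and that, for fixed $\rho_1,C_1>0$ and uniformly in $f\in F$,*

$$
\|h'\|\ge\rho_1H\log^2(\varepsilon^{-2}),\qquad \varepsilon^2\sum h_k\omega_k^4\le C_1,\qquad b^2=o\Big(\sum(1-h_k)^2\omega_k^2f_k^2\Big).
$$

*Then, uniformly in $f\in F$ and $|\theta|\le\tau_0-\varepsilon^{2/3}$,*

$$
\mathbf E_{\theta,f}[(\hat\theta_h-\theta)^2I^\varepsilon(f)]=1+(1+o(1))\frac{R^\varepsilon[f,h]}{\|f'\|^2},
$$

*and the corresponding upper bound holds uniformly in $f\in F$ and $\theta\in\Theta$.*

PROOF. By the Cauchy–Schwarz inequality, $\sum h_k\omega_k^2|f_k|\le H\sum\omega_k|f_k|\le CH$ and

$$
\|h'\|^2\le\sum h_k\omega_k^2\le\Big(\sum h_k\omega_k^4\Big)^{1/2}\Big(\sum h_k\Big)^{1/2}\le C\varepsilon^{-1}\|h'\|^{1/2}.
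$$

Thus $\varepsilon\|h'\|\le C\varepsilon^{1/3}$ and $\Delta\le C\varepsilon(H+\|h'\|^{1/2})$. The first hypothesis and $H\ge2\pi$ imply $\Delta=o(\varepsilon\|h'\|)$. Consequently $\Delta\le\varepsilon^{1/3}$ for small $\varepsilon$, and $\Delta=o(\sqrt R)$ because $R\ge\varepsilon^2\|h'\|^2$. The last hypothesis gives $b=o(\sqrt R)$. It remains to apply Theorem 1 with $\kappa=1/3$. □

REMARK 2. In [3] the equality is stated on all of $\Theta$, but the endpoints have to be excluded. Indeed, the hypotheses give $b^2=o(b)$, so $R\le d\to0$. By Lemma 3, $\sqrt I\,U-\Lambda/\sqrt I\to0$ in $L_2$. At $\theta=\tau_0$ and for small $\varepsilon$, Lemma 1 gives $V=\min(U,0)$ outside an event of probability $O(\varepsilon^4)$. The normalized risk at this point therefore tends to $1/2$. This has no bearing on Theorem 3, which involves the supremum over $\Theta$.
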